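\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\vec n}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\X}{\mathcal X_m^2}
\newcommand{\Em}{\mathscr E_m}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\tu}{\widetilde u}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\e}{\mathbf e}

\title[A short proof of orbital stability for the CS--LL equation]
{A short proof of orbital stability for the equivariant Chern--Simons
gauged Landau--Lifshitz equation in $\mathbb R^2$}
\author{Claude}
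\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jin, Seok and Yuan on the
Chern--Simons gauged Landau--Lifshitz equation in the plane. For $m\ge2$,
an $m$--equivariant ground state satisfying a constrained nondegeneracy
condition is orbitally stable in $H^1$, and $H^2$ data close to its orbit
in $H^1$ generate global solutions. We first derive the $H^2$ local theory
from one identity for the $L^2$ distance between two solutions. Stability
then follows from minimality by compactness, and global existence from
Strichartz estimates for $\nabla u$ at the $L^2$ level. The argument needs
no modulation, no spectral theory and no decay estimate for the ground
state. It applies to potentials of class $C^2$, in place of $C^{3,1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
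The Landau--Lifshitz equation describes the precession of spins in a
ferromagnet. In the plane the spins can be coupled to a Chern--Simons
potential, whose magnetic field is tied to the density of reversed spins.
Gustafson and Shatah \cite{GS} studied the stability of localized
equivariant waves for the ungauged equation, and Jin, Seok and Yuan
\cite{JSY} recently treated the gauged one. They proved local
well-posedness in the equivariant $H^2$ class, and then global existence
and orbital stability near a nondegenerate ground state.

In this work we prove both theorems by a shorter route. It differs from
\cite{JSY} in three places.

\begin{enumerate}
\item The local theory of \cite{JSY} uses $H^1$ Strichartz estimates for a
derivative field and for differences of such fields, comparison of moving
frames, high-order energy estimates, and a parallel-transport energy. We
replace these by Lemma~\ref{lem:L2}, which shows that the $L^2$ distance
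between two solutions obeys a closed Gronwall inequality. Applied to time
translates, it controls $u_t$ in $L^2$ and hence $u$ in $H^2$. It also
shows that blow-up requires $\int\|\nabla u\|_\infty^2\,dt=\infty$.

\item A ground state is an unconstrained minimizer of a conserved
functional. For stability it is therefore enough that its orbit be isolated
among ground states of the same mass, and this follows quickly from
nondegeneracy. No coercivity estimate or phase chart is needed.

\item By the criterion in (1), continuation requires no estimate on a
derivative of the derivative field. We use two such fields, which together
determine $|\nabla u|$ pointwise, and compare them with a free wave. This
removes the modulated difference equation and the recovery of $u$ from its
field.
\end{enumerate}

Several ingredients come from earlier work. From \cite{JSY} we take the
forced Schr\"odinger-map form of the equation with its Hardy operators, the
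use of $\|\nabla u\|_\infty\le C\|\Delta u\|_2$ for $m\ge2$, and the
great-circle reduction. These are proved again below, and no result of
\cite{JSY} is assumed. Differentiating in time to obtain a priori bounds
goes back to Sulem--Sulem--Bardos \cite{SSB}, and parabolic approximation
was used by Ding--Wang \cite{DW}. The parallel-transport method is that of
\cite{M,Sh}. Estimates of differences in weaker norms appear on periodic
domains in \cite{JS,TZ}. We know no reference for the elementary identity
of Lemma~\ref{lem:L2}, but claim no priority for it. The stability argument
follows the scheme of Cazenave--Lions \cite{CL}. The radial frame is due to
Chang--Shatah--Uhlenbeck \cite{CSU}, and the pair of fields, with its
equation in the ungauged case $m=1$, is taken from
Bejenaru--Ionescu--Kenig--Tataru \cite{BIKT}. Reading the lifespan off a
free wave is the idea of Cazenave--Weissler \cite{CW}. Related continuation
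results for Schr\"odinger maps are in \cite{GKT,DS}. Apart from textbook
facts, the only result we quote is the linear estimate in
Theorem~\ref{thm:Tao}.

\subsection{The gauged system}
Let $\n=(0,0,1)$. For $u:\R^{2+1}\to\mathbb S^2$ and a real potential
$(A_0,A_1,A_2)$, put $D_\mu u=\p_\mu u+A_\mu\,\n\times u$ and
$F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu$, where $\p_0=\p_t$. With the index
$l$ summed over $1,2$, the system is
\begin{equation}\label{eq:CSLL}
\begin{gathered}
 D_0u=u\times D_lD_lu-V'(1-u_3)\,\n\times u,\qquad F_{12}=1-u_3,\\
 F_{01}=(\n\times u)\cdot D_2u,\qquad F_{02}=-(\n\times u)\cdot D_1u .
\end{gathered}
\end{equation}
We impose $\p_lA_l=0$, and $A_0\to0$ as $|x|\to\infty$. Throughout,
\begin{equation}\label{eq:hyp}
 m\ge2\ \text{is an integer},\qquad V\in C^2([0,2]),\qquad V(0)=V'(0)=0 .
\end{equation}

\subsection{Equivariant maps, energy, and ground states}
Let $(r,\chi)$ be polar coordinates and $R_\gamma$ the rotation by $\gamma$
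about $\n$. A map $u:\R^2\to\R^3$ is equivariant if $u=R_{-m\chi}v(r)$, and
$v$ is then its profile. We write $L^2_m$ and $H^s_m$ for the equivariant
subspaces of $L^2$ and $H^s$, and set
\begin{gather*}
 \Em=\{u\in\n+H^1_m:\ |u|=1,\ v(0+)=-\n,\ v(\infty)=\n\},\\
 \X=\Em\cap(\n+H^2_m).
\end{gather*}
In an equivariant solution of \eqref{eq:CSLL}, $A_0$ and the polar
components of $A=(A_1,A_2)$ are radial, and $A$ vanishes at the origin.
With $h(r)=\int_0^r(1-u_3)s\,ds$, the energy and mass are
\begin{align*}
 E(u)&=\int_{\R^2}\Bigl\{\frac12|u_r|^2+\frac{(h-m)^2}{2r^2}(1-u_3^2)
       +V(1-u_3)\Bigr\}dx,\\
 M(u)&=\int_{\R^2}(1-u_3)\,dx=\frac12\|u-\n\|_2^2 .
\end{align*}
For $\omega>0$, a ground state is a minimizer $\tu$ of
$H_\omega=E+\omega M$ on $\Em$. Its orbit is
$\cO=\{R_\gamma\tu:\gamma\in\R\}$, and $d_{H^1}(u,\cO)$ is the $H^1$
distance to $\cO$. For a radial angle $\theta$ put
\[
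 u_\theta=R_{-m\chi}(\sin\theta,0,\cos\theta).
\]
By Lemma~\ref{lem:circle}, we may rotate a ground state so that
$\tu=u_{\tth}$ with $0<\tth<\pi$.

Let $\cH$ be the completion of $C_c^\infty(0,\infty)$ in the norm
\[
 \|a\|_{\cH}^2=\int_{\R^2}\Bigl\{a_r^2
   +\Bigl(\frac{m^2}{r^2}+1\Bigr)a^2\Bigr\}dx .
\]
It consists of all real radial functions for which this norm is finite.
The polar Hessian $\mathfrak q$ is the second derivative of
$\phi\mapsto H_\omega(u_{\tth+\phi})$ at $\phi=0$. It is a bounded
symmetric form on $\cH$, written out in \eqref{eq:q}. The kernel of the
associated self-adjoint operator $L^s_{\tth}$ is the null space of
$\mathfrak q$. Thus the nondegeneracy condition of \cite{JSY} reads
\begin{equation}\tag{ND}\label{ND}
 a\in\cH,\quad \mathfrak q[a,\cdot\,]=0,\quad
 \int_{\R^2}a\sin\tth\,dx=0\qquad\Longrightarrow\qquad a=0 .
\end{equation}

\subsection{Main results}
The first theorem supplies the flow.

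\begin{thm}[Local well-posedness]\label{thm:lwp}
Assume \eqref{eq:hyp}. Each $u_0\in\X$ generates a unique maximal
equivariant solution of \eqref{eq:CSLL} with
\[
 u-\n\in C((-T^-,T^+);H^2)\cap C^1((-T^-,T^+);L^2).
\]
It conserves $E$ and $M$, and depends continuously on $u_0$ in $H^2$,
uniformly on compact time intervals. If $\|u_0-\n\|_{H^2}\le B$, then
$T^\pm>T_B$, where $T_B>0$ depends only on $m$, $B$ and $\|V\|_{C^2}$. If
$T^+<\infty$, then
\begin{equation}\label{eq:criterion}
 \lim_{t\uparrow T^+}\|u(t)-\n\|_{H^2}=\infty
 \quad\text{and}\quad\int_0^{T^+}\|\nabla u\|_\infty^2\,dt=\infty ,
\end{equation}
and likewise for $T^-$.
\end{thm}

The second is the main theorem.

\begin{thm}[Global existence and orbital stability]\label{thm:main}
Assume \eqref{eq:hyp}, $V\ge0$ and $\omega>0$. Let $\tu\in\X$ be a ground
state satisfying \eqref{ND}. For each $\eps>0$ there is $\delta>0$ such that
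every $u_0\in\X$ with $d_{H^1}(u_0,\cO)<\delta$ generates a global
solution, and
\[
 \sup_{t\in\R}d_{H^1}(u(t),\cO)<\eps .
\]
Moreover $\|u(t)-\n\|_{H^2}\le C_*e^{C_*|t|}(1+\|u_0-\n\|_{H^2})$ for all
$t$, where $C_*$ depends only on $m$, $V$ and $\tu$.
\end{thm}

These statements contain Theorems~1.1 and~1.2 of \cite{JSY}, where
$V\in C^{3,1}$. That paper also verifies \eqref{ND} for quadratic potentials
near the self-dual point. This is a separate stationary problem, which we do
not revisit.

\subsection{Organization of the paper}
Section~\ref{sec:red} eliminates the gauge field and proves the conservation
laws. Theorem~\ref{thm:lwp} is proved in Section~\ref{sec:lwp}.
Section~\ref{sec:stab} shows that solutions stay near $\cO$ while they
exist. Section~\ref{sec:cont} gives a uniform lifespan near $\cO$ and
completes the proof of Theorem~\ref{thm:main}.

\section{Coulomb reduction and conserved quantities}\label{sec:red}

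The norms $\|\cdot\|_p$ and the product $\ip{\cdot}{\cdot}$ refer to $\R^2$.
Constants $C$ depend only on $m$, while $C_B$ may also depend on $B$ and
$\|V\|_{C^2}$. An equivariant field satisfies $w_\chi=-m\,\n\times w$, so
\begin{equation}\label{eq:grad}
 |\nabla w|^2=|w_r|^2+\frac{m^2}{r^2}|\n\times w|^2 .
\end{equation}

\begin{lemma}[Equivariant Sobolev bounds]\label{lem:sob}
\leavevmode
\begin{enumerate}
\item[(a)] If $g=e^{i\nu\chi}g(r)\in H^1$ with $\nu\in\mathbb Z\setminus\{0\}$,
then $g(r)\to0$ as $r\to0$ and as $r\to\infty$, and
$\|g\|_\infty+\|g/r\|_2\le C\|\nabla g\|_2$.
\item[(b)] If $w\in H^2_m$, then $\nabla w\to0$ at infinity and
$\|\nabla w\|_\infty+\|r^{-1}\nabla w\|_2\le C\|\Delta w\|_2$.
\item[(c)] If $u\in\Em$, then $|\p_ru_3|\le r|\nabla u|^2$. The map
$u\mapsto u_3$ is continuous from $\Em$, with the $H^1$ distance, to
$L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
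(a) The angular derivative gives $\|g/r\|_2\le\|\nabla g\|_2$. Hence
$\int_0^\infty|\p_r|g|^2|\,dr\le C\|\nabla g\|_2^2$, and $|g|^2$ has limits
at both ends. They vanish because $g/r\in L^2$.

(b) Apply (a) to $(\p_1\pm i\p_2)(w_1+iw_2)$ and $(\p_1+i\p_2)w_3$. Their
modes are $-m\pm1$ and $1$, none of which is zero.

(c) We have
\[
 u\cdot(\p_1u\times\p_2u)=r^{-1}u\cdot(u_r\times u_\chi)=mr^{-1}\p_ru_3 .
\]
This gives the bound. If $u_j\to u$ in $H^1$, the left side converges in
$L^1(\R^2)$, because $\p_1u_j\times\p_2u_j$ does and $u_j$ converges
boundedly in measure. So $\p_ru_{j,3}\to\p_ru_3$ in $L^1(dr)$, and we
integrate from infinity.
\end{proof}

For radial $g$ define
\[
 \A g(r)=\frac1{r^2}\int_0^rg(s)s\,ds=\int_0^1g(tr)t\,dt,\qquad
 \A^*g(r)=\int_r^\infty g(s)\frac{ds}s .
\]
By Minkowski's inequality, $\A$ has norm at most one on $L^2$ and on
$L^\infty$, and $\|(\A g)_r\|_2\le\|g_r\|_2$. Its adjoint on $L^2$ is
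$\A^*$.

Extend $V$ to a compactly supported $C^2$ function on $\R$ with comparable
norm. Let $\Y$ be the space of radial functions in $L^1\cap L^\infty$. For
$f\in\Y$ put
\begin{gather*}
 h=r^2\A f,\qquad k=\A^*\bigl[(h-m)f(2-f)\bigr],\\
 \Gamma(f)=(2m-h)(1-f)\A f-V'(f)-k,\\
 U(f)=\int_{\R^2}\Bigl\{V(f)-\frac12(2m-h)f(2-f)\A f\Bigr\}dx .
\end{gather*}
For an equivariant $u$, not necessarily of unit length, we take
$f=\frac12|u-\n|^2$ and write $\Gamma[u]=\Gamma(f)$ and
$Z(u)=\Gamma[u]\,\n\times u$. If $|u|=1$, then $f=1-u_3$,
$f(2-f)=|\n\times u|^2$, and
\begin{equation}\label{eq:E}
 E(u)=\tfrac12\|\nabla u\|_2^2+U(f).
\end{equation}

We now eliminate the gauge field. The Coulomb condition and $F_{12}=f$ force
$A=r^{-2}h\,x^\perp$. The radial component of the equations for $F_{0l}$ is
$\p_rA_0=(m-h)|\n\times u|^2/r$, so $A_0=k$. Substituting these into the
equation for $u$ gives
\begin{equation}\label{eq:LL}
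 u_t=u\times\Delta u+Z(u)=u\times(\Delta u-\Gamma[u]\,\n).
\end{equation}
The angular component of the equations for $F_{0l}$ is
$h_t=-r(u\times u_r)_3$. It follows by integrating the third component of
\eqref{eq:LL}. Hence \eqref{eq:CSLL} and \eqref{eq:LL} are equivalent. From
now on, a \emph{solution} is a path in $\X$ with
$u-\n\in C_tH^2\cap C^1_tL^2$ that satisfies the equation in question.
Equation \eqref{eq:LL} is invariant under target rotations $R_\gamma$ and
under the time reversal
$v(r,t)\mapsto\operatorname{diag}(1,-1,1)\,v(r,-t)$.

\begin{lemma}[Gauge coefficients]\label{lem:gauge}
\leavevmode
\begin{enumerate}
\item[(a)] $\Gamma\in C^1(\Y;L^2)$, $U\in C^2(\Y)$, and
$DU(f)g=-\ip{\Gamma(f)}g$. The derivative $D\Gamma(f)$ is bounded from
$L^1\cap L^2$ to $L^2$, and is continuous in $f\in\Y$ in this operator norm.
If $\|f\|_{\Y}\le B$, then
$|U(f)|+\|\Gamma(f)\|_2+\|D\Gamma(f)\|\le C_B$.
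\item[(b)] Let $u-\n$ and $\bar u-\n$ be equivariant, with norm at most $B$
in $L^2\cap L^\infty$. Then
$\Gamma[u]-\Gamma[\bar u]=\mathcal D(u,\bar u)(u-\bar u)$, where
$\mathcal D(u,\bar u):L^2_m\to L^2$ is linear, has norm at most $C_B$, and
is norm-continuous in $(u,\bar u)$ for the $L^2\cap L^\infty$ distance.
\item[(c)] For $u$ as in \textup{(b)},
$\|\Gamma_r\,\n\times u\|_2\le C_B(1+\|\nabla u\|_2)$. If $|u|=1$, then also
$\|\Gamma\|_\infty\le C_B(1+\|\nabla u\|_2^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claims for the terms containing $V$ follow from $V(0)=V'(0)=0$ and
the uniform continuity of $V''$. Every other term of $\Gamma$ is a product
of factors $h$, $f$, $\A f$, containing at least one $f$ or $\A f$, and
possibly followed by $\A^*$. We have $\|h\|_\infty\le\|f\|_1$. So each such
term is a multilinear map, bounded into $L^2$ when any one argument is
measured in $L^1\cap L^2$ and the others in $\Y$. This proves the claims for
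$\Gamma$. Differentiating the polynomial part of $U$ gives
\[
 DU(f)g=\int_{\R^2}\bigl\{V'(f)g-(2m-h)(1-f)(\A f)g+(h-m)f(2-f)\A g\bigr\}dx,
\]
which equals $-\ip{\Gamma(f)}g$. The remaining claims follow, as $U(0)=0$.

(b) Put
\[
 \mathcal D(u,\bar u)z=\int_0^1D\Gamma\bigl(\bar f+s(f-\bar f)\bigr)
   \bigl[\tfrac12(u+\bar u-2\n)\cdot z\bigr]\,ds .
\]
The bracket equals $f-\bar f$ when $z=u-\bar u$, and its $L^1\cap L^2$ norm
is at most $CB\|z\|_2$. Now use (a).

(c) We have $|f_r|\le B|\nabla u|$, $h_r=rf$, and
$|r\A f|^2=|h||\A f|\le C_B$. The product rule gives
$\|(\Gamma+k)_r\|_2\le C_B(1+\|\nabla u\|_2)$. Also $|k_r|\le C_B/r$, so
$|k_r||\n\times u|\le C_B|\nabla u|$ by \eqref{eq:grad}. Finally
$|\Gamma+k|\le C_B$, and if $|u|=1$ then
$|k|\le C_B\int_0^\infty|\n\times u|^2\,dr/r\le C_B\|\nabla u\|_2^2$.
\end{proof}

In particular, $E$ and $M$ are continuous on $\Em$ for the $H^1$ distance.

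\begin{lemma}[Conservation laws]\label{lem:cons}
Solutions of \eqref{eq:LL} conserve $M$ and $E$. If
$\|u(0)-\n\|_{H^1}\le B$, then $\|u(t)-\n\|_{H^1}\le C_B$ for all $t$.
\end{lemma}

\begin{proof}
Since $Z(u)\perp u-\n$,
\[
 \frac{dM}{dt}=\ip{u-\n}{\p_l(u\times\p_lu)}=-\ip{\p_lu}{u\times\p_lu}=0 .
\]
Next, $f\in C_t\Y\cap C^1_tL^2$ and $f_t=-\n\cdot u_t$. By \eqref{eq:E} and
Lemma~\ref{lem:gauge}(a),
\[
 \frac{dE}{dt}=-\ip{\Delta u-\Gamma\n}{u_t}=0 .
\]
The $H^1$ bound follows from \eqref{eq:E}, since $\|f\|_{\Y}\le M+2$.
\end{proof}

\section{\texorpdfstring{$H^2$}{H2} local well-posedness}\label{sec:lwp}

For $0\le\eta\le1$ we consider the damped equation
\begin{equation}\label{eq:damped}
 u_t=N_\eta(u):=u\times\Delta u+Z(u)+\eta(\Delta u+|\nabla u|^2u).
\end{equation}
By Lemmas~\ref{lem:sob} and~\ref{lem:gauge}, the map
$N_\eta:\n+H^2_m\to L^2_m$ is Lipschitz on bounded sets.

\subsection{The distance between two solutions}
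For $u,\bar u\in\X$ define a linear operator on $L^2_m$ by
\begin{align*}
 \cS(u,\bar u)z={}&\tfrac12\bigl(u\cdot(\p_lu\times\p_l\bar u)\bigr)z
   +(\p_l\bar u\cdot z)\,\p_lu\times u\\
 &+\bigl(\mathcal D(u,\bar u)z\bigr)\,\n\times u .
\end{align*}
If $\|u-\n\|_2,\|\bar u-\n\|_2\le B$, its norm is at most
$C_B+C\|\nabla u\|_\infty\|\nabla\bar u\|_\infty$.

\begin{lemma}[The $L^2$ identity]\label{lem:L2}
For such $u,\bar u$ and $w=u-\bar u$,
\begin{align}
 \ip{N_0(u)-N_0(\bar u)}w&=\ip{\cS(u,\bar u)w}w,\label{eq:id}\\
 \ip{N_\eta(u)-N_\eta(\bar u)}w
  &\le C_B(1+\|\nabla u\|_\infty^2+\|\nabla\bar u\|_\infty^2)\|w\|_2^2 .
  \label{eq:ineq}
\end{align}
\end{lemma}

\begin{proof}
An integration by parts gives
\begin{align*}
 \ip{u\times\Delta u-\bar u\times\Delta\bar u}w
 &=-\ip{u\times\p_lu-\bar u\times\p_l\bar u}{\p_lu-\p_l\bar u}\\
 &=\int_{\R^2}\det(w,\p_lu,\p_l\bar u)\,dx .
\end{align*}
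The integrand is in fact quadratic in $w$. For a unit vector $u$ and any
$w,a,b\in\R^3$, Cramer's rule gives
\[
 \det(w,a,b)=(u\cdot w)\det(u,a,b)+(u\cdot a)\det(w,u,b)
  +(u\cdot b)\det(w,a,u).
\]
Take $a=\p_lu$ and $b=\p_l\bar u$. The constraints $|u|=|\bar u|=1$ give
$u\cdot w=\frac12|w|^2$, $u\cdot a=0$ and $u\cdot b=w\cdot b$. Hence
\[
 \det(w,a,b)=\tfrac12|w|^2\det(u,a,b)+(w\cdot b)\det(w,a,u).
\]
Also $(Z(u)-Z(\bar u))\cdot w=(\Gamma[u]-\Gamma[\bar u])(\n\times u)\cdot w$,
because $\n\times w\perp w$. This proves \eqref{eq:id}. For \eqref{eq:ineq},
add $\ip{\Delta w}w\le0$ and
\[
 (|\nabla u|^2u-|\nabla\bar u|^2\bar u)\cdot w
 =\tfrac12(|\nabla u|^2+|\nabla\bar u|^2)|w|^2 .\qedhere
\]
\end{proof}

\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $u$ be a solution of \eqref{eq:damped} on $[0,T)$ with
$\|u(t)-\n\|_2\le B$, and put $b(t)=1+\|\nabla u(t)\|_\infty^2$. Then
\begin{align}
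 \|u_t(t)\|_2^2&\le\|u_t(0)\|_2^2+C_B\int_0^tb\,\|u_t\|_2^2\,dt',
   \label{eq:ut}\\
 \|u(t)-\n\|_{H^2}&\le C_B(1+\|u(0)-\n\|_{H^2})
   \exp\Bigl(C_B\int_0^tb\,dt'\Bigr).\label{eq:H2}
\end{align}
If $\eta=0$, then moreover
\begin{equation}\label{eq:utid}
 \|u_t(t)\|_2^2=\|u_t(0)\|_2^2+2\int_0^t\ip{\cS(u,u)u_t}{u_t}\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:L2} to $u(\cdot+s)$ and $u$, integrate in time, divide
by $s^2$, and let $s\downarrow0$. This gives \eqref{eq:ut} and
\eqref{eq:utid}. Since $u\cdot\Delta u=-|\nabla u|^2$, we have
\begin{equation}\label{eq:Delta}
 |\Delta u|^2=|u\times\Delta u|^2+|\nabla u|^4
 =\frac{|N_\eta(u)-Z(u)|^2}{1+\eta^2}+|\nabla u|^4 .
\end{equation}
As $\|Z(u)\|_2\le C_B$, the quantity
$\Lambda=1+\|u_t\|_2^2+\|\nabla u\|_4^4$ is comparable to
$1+\|u-\n\|_{H^2}^2$, with constants $C_B$. The functional
$\|\nabla u\|_4^4$ has the $L^2$ gradient $-4\p_l(|\nabla u|^2\p_lu)$, which
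is continuous from $\n+H^2_m$ to $L^2$ by Lemma~\ref{lem:sob}(b). Therefore
\[
 \frac d{dt}\|\nabla u\|_4^4=-4\ip{\p_l(|\nabla u|^2\p_lu)}{u_t}
 \le C\|\nabla u\|_\infty^2\|\Delta u\|_2\|u_t\|_2\le C_B\,b\Lambda .
\]
With \eqref{eq:ut} this gives
$\Lambda(t)\le\Lambda(0)+C_B\int_0^tb\Lambda\,dt'$. Gronwall's inequality
yields \eqref{eq:H2}.
\end{proof}

\subsection{Approximation, uniqueness, and continuous dependence}

\begin{lemma}[Passage to the limit]\label{lem:limit}
Let $u_j-\n\rightharpoonup u-\n$ weakly in $H^2_m$.
\begin{enumerate}
\item[(a)] $N_\eta(u_j)\rightharpoonup N_\eta(u)$ weakly in $L^2$.
\item[(b)] If also $u_j\in\X$, $u_j\to u$ in $L^2$, and
$\limsup\|N_0(u_j)\|_2\le\|N_0(u)\|_2$, then $u_j\to u$ in $H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $u_j\to u$ locally uniformly and in $W^{1,4}_{\rm loc}$. So
$h_j$ and $\A f_j$ converge locally uniformly. The same holds for $k_j$ on
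$r>0$, since the part $s>L$ of its defining integral is $O(L^{-2})$
uniformly in $j$. Thus $N_\eta(u_j)\to N_\eta(u)$ in distributions on $r>0$,
and the sequence is bounded in $L^2$.

(b) By (a), $N_0(u_j)\to N_0(u)$ strongly. By interpolation, $u_j\to u$ in
$L^\infty$ and in $W^{1,4}$, so $Z(u_j)\to Z(u)$ in $L^2$. Now
\eqref{eq:Delta} gives $\|\Delta u_j\|_2\to\|\Delta u\|_2$, and the weak
convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
Let $\|u_0-\n\|_{H^2}\le B$.

\smallskip\noindent\emph{Step 1: the damped equation.}
Fix $\eta>0$, and let $P_K$ be the Fourier projection onto $|\xi|\le K$. We
solve the ordinary differential equation
\[
 y_t=P_KN_\eta(\n+y),\qquad y(0)=P_K(u_0-\n),
\]
in $P_KL^2_m$. With $u=\n+y$, we have
\[
 \frac12\frac d{dt}\|\Delta y\|_2^2+\eta\|\nabla\Delta y\|_2^2
 =-\bigl\langle\p_lu\times\Delta u+\p_l\bigl(Z(u)+\eta|\nabla u|^2u\bigr),
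   \p_l\Delta y\bigr\rangle .
\]
The first entry on the right is bounded in $L^2$ when $y$ is bounded in
$H^2_m$. This follows from Lemmas~\ref{lem:sob}(b) and~\ref{lem:gauge}, and
\[
 \|\nabla Z(u)\|_2\le\|\Gamma_r\,\n\times u\|_2
   +\|\Gamma\|_2\|\nabla u\|_\infty .
\]
By Young's inequality, $y$ is bounded in $L^\infty_tH^2\cap L^2_tH^3$ and
$y_t$ in $L^\infty_tL^2\cap L^2_tH^1$. The bounds are uniform in $K$, on a
time interval independent of $K$ and uniform for data in the ball of radius
$B$.

By the Arzel\`a--Ascoli theorem, a subsequence converges weakly in $H^2$ at
every time. By Lemma~\ref{lem:limit}(a), the limit satisfies
\eqref{eq:damped} in integral form. It has $y\in L^2_tH^3$ and
$y_t\in L^2_tH^1$. Hence $y\in C_tH^2$, and then $y_t\in C_tL^2$.

The function $z=|u|^2-1$ satisfies $z_t=\eta\Delta z+2\eta|\nabla u|^2z$ and
$z(0)=0$. Since $\nabla u$ is bounded, an $L^2$ estimate gives $z=0$.
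Equivariance then forces $u=\pm\n$ at the origin, and continuity in time
fixes the sign. We have obtained a solution $u^\eta$ of \eqref{eq:damped},
which can be continued while its $H^2$ norm stays bounded.

\smallskip\noindent\emph{Step 2: removing the damping.}
Let $B'=2C_{B+1}(1+B)$, where $C_{B+1}\ge1$ is the constant in
\eqref{eq:H2}. As long as $\|u^\eta-\n\|_2\le B+1$ and
$\|u^\eta-\n\|_{H^2}\le B'$, both $\|\nabla u^\eta\|_\infty$ and
$\|u^\eta_t\|_2$ are at most $C_B$. By \eqref{eq:H2} and a continuity
argument, these conditions persist on an interval $[0,T_B]$ independent of
$\eta$.

Let $\eta\to0$ along a subsequence, using the compactness argument of
Step~1. The limit $u$ takes values in $\X$, satisfies \eqref{eq:LL} in
integral form, and has $u-\n\in L^\infty_tH^2\cap W^{1,\infty}_tL^2$. We call
such a path a weak solution. By \eqref{eq:ut} and weak lower semicontinuity,
\begin{equation}\label{eq:right}
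 \|N_0(u(t))\|_2^2\le\|N_0(u_0)\|_2^2+C_Bt\qquad(0\le t\le T_B).
\end{equation}

\smallskip\noindent\emph{Step 3: uniqueness and continuity in time.}
By \eqref{eq:ineq} and Lemma~\ref{lem:sob}(b), two weak solutions bounded
by $B'$ in $H^2$ satisfy
\begin{equation}\label{eq:Lip}
 \|u(t)-\bar u(t)\|_2\le e^{C_{B'}t}\|u(0)-\bar u(0)\|_2 .
\end{equation}
So weak solutions are unique. By \eqref{eq:right} and
Lemma~\ref{lem:limit}(b), $u$ is right-continuous in $H^2$ at $t=0$. By
uniqueness we may restart the construction at any time, so every weak
solution is right-continuous everywhere. By time reversal it is also
left-continuous. Hence $u-\n\in C_tH^2$ and $u_t=N_0(u)\in C_tL^2$.

Solving in both time directions and restarting gives the maximal solution,
with $T^\pm>T_B$. Conservation is Lemma~\ref{lem:cons}. If $T^+<\infty$, the
uniform lifespan gives the first part of \eqref{eq:criterion}. The second
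part then follows from \eqref{eq:H2} and conservation of mass.

\smallskip\noindent\emph{Step 4: continuous dependence.}
By iteration and time reversal, it suffices to consider solutions $u_j,u$ on
$[0,T_B]$ with data in the ball of radius $B$ and $u_j(0)\to u(0)$ in $H^2$.
By \eqref{eq:Lip} and interpolation, $u_j\to u$ in $C_t(H^1\cap L^\infty)$.
Put $p_j=\p_tu_j$, $p=u_t$, $\cS_j=\cS(u_j,u_j)$ and $\cS=\cS(u,u)$.

Fix a time. Then $p_j\rightharpoonup p$ by Lemma~\ref{lem:limit}(a). The
operators $\cS_j$ are uniformly bounded, and $\cS_j\to\cS$ and
$\cS_j^*\to\cS^*$ strongly. Indeed, their multiplication parts converge
boundedly in measure, and the other parts converge in norm by
Lemma~\ref{lem:gauge}(b). It follows that
\begin{align*}
 \|p_j\|_2^2-\|p\|_2^2&=\|p_j-p\|_2^2+o(1),\\
 \ip{\cS_jp_j}{p_j}-\ip{\cS p}p&=\ip{\cS_j(p_j-p)}{p_j-p}+o(1).
\end{align*}
Subtract the identities \eqref{eq:utid} for $u_j$ and $u$. By Fatou's lemma,
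the bounded function $d(t)=\limsup_j\|p_j(t)-p(t)\|_2^2$ satisfies
$d(t)\le C_B\int_0^td$. Hence $d=0$.

By \eqref{eq:utid}, the functions $\|p_j(t)\|_2^2$ are uniformly Lipschitz.
So $t_j\to t$ implies $\|p_j(t_j)\|_2\to\|p(t)\|_2$, and
Lemma~\ref{lem:limit}(b) gives $u_j(t_j)\to u(t)$ in $H^2$. This is
convergence in $C([0,T_B];H^2)$.
\end{proof}

\section{Isolation of the ground state and orbital stability}\label{sec:stab}

In this section $V\ge0$, $\omega>0$ and $H=H_\omega$.

\subsection{The polar functional}
By Lemma~\ref{lem:sob}(a), applied to $e^{i\chi}a$, the space $\cH$ embeds
in $L^2\cap L^\infty$ and its elements vanish at $r=0$ and $r=\infty$. So if
$u_\theta\in\Em$, then $u_{\theta+\phi}\in\Em$ for every $\phi\in\cH$. Put
$J(\phi)=H(u_{\theta+\phi})$.

\begin{lemma}[The polar Hessian]\label{lem:J}
We have $J\in C^2(\cH)$. If $\|a_j\|_{\cH}=1$ and $a_j\rightharpoonup0$
weakly in $\cH$, then $\liminf J''(0)[a_j,a_j]\ge\min\{1,\omega\}$.
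\end{lemma}

\begin{proof}
With $\vartheta=\theta+\phi$, \eqref{eq:E} gives
\[
 J(\phi)=\int_{\R^2}\Bigl\{\frac12\vartheta_r^2
  +\frac{m^2}{2r^2}\sin^2\vartheta+\omega(1-\cos\vartheta)\Bigr\}dx
  +U(1-\cos\vartheta).
\]
Recall that $\theta_r$, $\sin\theta$ and $r^{-1}\sin\theta$ lie in $L^2$,
and that $\cH\subset L^2\cap L^\infty$. By Taylor's formula, the integral is
$C^2$ on $\cH$, and $\phi\mapsto1-\cos\vartheta$ is $C^2$ from $\cH$ to
$\Y$. Lemma~\ref{lem:gauge}(a) now gives $J\in C^2$. With $f=1-\cos\theta$,
\begin{equation}\label{eq:J2}
\begin{aligned}
 J''(0)[a,a]={}&\int_{\R^2}\Bigl\{a_r^2
   +\Bigl(\frac{m^2}{r^2}+\omega\Bigr)a^2\Bigr\}dx
   -\int_{\R^2}Wa^2\,dx\\
 &-\ip{D\Gamma(f)(a\sin\theta)}{a\sin\theta},
\end{aligned}
\end{equation}
where $W=2m^2r^{-2}\sin^2\theta+\omega f+\Gamma(f)\cos\theta\in L^1+L^2$.

The sequence $a_j$ is bounded in $L^2\cap L^\infty$ and tends to zero
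pointwise. Hence $\int Wa_j^2\,dx\to0$. Also $a_j\sin\theta$ is bounded in
$L^1\cap L^2$ and tends to zero in $L^2$. So the last term of \eqref{eq:J2}
tends to zero as well.
\end{proof}

For $\theta=\tth$, the form $J''(0)$ is $\mathfrak q$. Put
$\mathcal Ia=\int_0^ra\sin\tth\,s\,ds$. Expanding $D\Gamma$ in \eqref{eq:J2}
gives the polar form of \cite[Section~4]{JSY}:
\begin{equation}\label{eq:q}
 \mathfrak q[a,a]=\int_{\R^2}\Bigl\{a_r^2+\mathcal Ua^2
  +\frac{\sin^2\tth}{r^2}(\mathcal Ia)^2
  +\frac{2(h-m)\sin2\tth}{r^2}\,a\,\mathcal Ia\Bigr\}dx,
\end{equation}
where $f,h,k$ are those of $\tu$ and
\[
 \mathcal U=\frac{(h-m)^2}{r^2}\cos2\tth+(k+V'(f)+\omega)\cos\tth
   +V''(f)\sin^2\tth .
\]

\begin{lemma}[Great-circle reduction]\label{lem:circle}
Every ground state has the form $R_\gamma u_\theta$, with $\gamma$ constant
and $0<\theta<\pi$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $u$ be a ground state with profile $v$, and put $\theta=\arccos v_3$.
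This is the spherical distance from $v$ to $\n$, so $\theta$ is locally
absolutely continuous and $|\theta_r|\le|v_r|$. Thus $u_\theta\in\Em$ and
\[
 H(u)-H(u_\theta)=\frac12\int_{\R^2}(|v_r|^2-\theta_r^2)\,dx\ge0 .
\]
Hence $u_\theta$ is a ground state and $|v_r|=|\theta_r|$ almost everywhere.
The equation $J'(0)=0$ reads
\[
 \theta_{rr}+r^{-1}\theta_r=c(r)\sin\theta,\qquad
 c=m^2r^{-2}\cos\theta+\omega-\Gamma,
\]
with $c$ continuous on $(0,\infty)$. If $\theta$ took the value $0$ or
$\pi$, then $\theta_r$ would vanish there. Uniqueness for this ODE would
make $\theta$ constant, contrary to its boundary values. So $0<\theta<\pi$,
and we can write $v_1+iv_2=e^{i\gamma(r)}\sin\theta$. Since
$|v_r|^2=\theta_r^2+\gamma_r^2\sin^2\theta$, the phase $\gamma$ is constant.
\end{proof}

\subsection{Isolation, compactness, and stability}
Fix a ground state $\tu=u_{\tth}$ satisfying \eqref{ND}, and form $J$ with
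$\theta=\tth$.

\begin{lemma}[Isolation at fixed mass]\label{lem:isol}
There is $\rho_1>0$ such that every ground state $u$ with $M(u)=M(\tu)$ and
$\|u-\tu\|_{H^1}\le\rho_1$ belongs to $\cO$.
\end{lemma}

\begin{proof}
Otherwise there are ground states $u_j=R_{\gamma_j}u_{\theta_j}\to\tu$ in
$H^1$ with $M(u_j)=M(\tu)$ and $\phi_j=\theta_j-\tth\ne0$.

We first check that $\phi_j\to0$ in $\cH$. By Lemma~\ref{lem:sob}(c),
$\phi_j\to0$ uniformly. Since
$\|\p_r\theta_j\|_2=\|\p_ru_j\|_2\to\|\p_r\tth\|_2$, the derivatives
$\p_r\theta_j$ converge to $\p_r\tth$ weakly, and hence strongly, in $L^2$.
For large $j$, using $\sin\theta_j=|\n\times u_j|$,
\[
 \tfrac12|\phi_j|\le|\sin\phi_j|
 \le|\n\times(u_j-\tu)|+\|\phi_j\|_\infty\sin\tth .
\]
By \eqref{eq:grad}, the right side tends to zero in $L^2((1+r^{-2})dx)$.

Put $a_j=\phi_j/\|\phi_j\|_{\cH}$, and pass to a subsequence with
$a_j\rightharpoonup a$ in $\cH$. Both $0$ and $\phi_j$ minimize $J$, so
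$J'(\phi_j)=J'(0)=0$. Together with the equality of the masses, this gives
\[
 \int_0^1J''(s\phi_j)[a_j,\cdot\,]\,ds=0,\qquad
 \int_0^1\ip{\sin(\tth+s\phi_j)}{a_j}\,ds=0 .
\]
Since $J''$ is continuous, $\mathfrak q[a_j,\cdot\,]\to0$ in the dual norm of
$\cH$. In the limit, $\mathfrak q[a,\cdot\,]=0$ and $\ip{\sin\tth}a=0$. By
\eqref{ND}, $a=0$. But $\mathfrak q[a_j,a_j]\to0$, which contradicts
Lemma~\ref{lem:J}.
\end{proof}

\begin{lemma}[Local compactness]\label{lem:comp}
There is $\rho_2>0$ such that every sequence $u_j\in\Em$ with
$\|u_j-\tu\|_{H^1}\le\rho_2$ and $H(u_j)\to H(\tu)$ has a subsequence
converging in $H^1$ to a ground state.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sob}(c), we can choose $\rho_2$ so that
$|u_{j,3}-\tu_3|\le1$. Along a subsequence, $u_j\to u$ weakly in $\n+H^1_m$
and almost everywhere. Then $|u|=1$ and $|u_3-\tu_3|\le1$.
Lemma~\ref{lem:sob}(a), applied to the transverse part of $u$, shows that
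$|u_3|\to1$ as $r\to0$ and as $r\to\infty$. The bound $|u_3-\tu_3|\le1$ fixes
both signs, so $u\in\Em$.

We have $h_j\to h$ pointwise, and the integrands of $E$ and $M$ are
nonnegative. Weak lower semicontinuity and Fatou's lemma give
$E(u)\le\liminf E(u_j)$ and $M(u)\le\liminf M(u_j)$. On the other hand,
$H(u)\ge H(\tu)=\lim H(u_j)$. Hence $u$ is a ground state, and both $E(u_j)$
and $M(u_j)$ converge to their values at $u$.

Convergence of the mass gives $u_j\to u$ in $L^2$. Then $U(f_j)\to U(f)$ by
Lemma~\ref{lem:gauge}(a), and \eqref{eq:E} gives
$\|\nabla u_j\|_2\to\|\nabla u\|_2$. So $u_j\to u$ in $H^1$.
\end{proof}

\begin{prop}[Stability on the interval of existence]\label{prop:stab}
For each $\eps>0$ there is $\delta>0$ such that $u_0\in\X$ and
$d_{H^1}(u_0,\cO)<\delta$ imply $d_{H^1}(u(t),\cO)<\eps$ for all
$t\in(-T^-,T^+)$.
\end{prop}

\begin{proof}
We may assume $\eps\le\min\{\rho_1,\rho_2\}$. If the claim fails, continuity
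in time gives solutions $u_j$ and times $t_j$ with
\[
 d_{H^1}(u_j(0),\cO)\to0,\qquad d_{H^1}(u_j(t_j),\cO)=\eps .
\]
Rotate each solution so that $\|u_j(t_j)-\tu\|_{H^1}=\eps$. By conservation,
$H(u_j(t_j))\to H(\tu)$ and $M(u_j(t_j))\to M(\tu)$. By
Lemma~\ref{lem:comp}, a subsequence of $u_j(t_j)$ converges in $H^1$ to a
ground state $u$. It has $M(u)=M(\tu)$ and
$\|u-\tu\|_{H^1}=d_{H^1}(u,\cO)=\eps$, which contradicts
Lemma~\ref{lem:isol}.
\end{proof}

\section{Continuation in an \texorpdfstring{$H^1$}{H1} tube}\label{sec:cont}

\subsection{The two derivative fields}
Let $u$ be a solution of \eqref{eq:LL} with profile $v$. All vectors in this
subsection are evaluated on the ray $\chi=0$, and the dot product is
extended complex-bilinearly. Since $v_r$ is bounded, we can solve the linear
ODE
\[
 \e_r=-(v_r\cdot\e)v,\qquad \e|_{r=0}=(1,-i,0).
\]
It preserves $\e\cdot v$, $\e\cdot\e$ and $\e\cdot\bar\e$. Hence
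$\e=e+i\,v\times e$ for a unit vector $e\perp v$, and
$(v\times Y)\cdot\e=i\,Y\cdot\e$ for every vector $Y$. Put
\[
 \psi=v_r\cdot\e,\qquad \zeta=\n\cdot\e,\qquad p=v_t\cdot\e,\qquad
 \alpha=\int_0^rv_s\cdot(v\times v_t)\,ds .
\]
Then $\zeta_r=-v_3\psi$, $\zeta=i(\n\times v)\cdot\e$ and
$|\zeta|=|\n\times v|$. The integral defining $\alpha$ converges absolutely
on $(0,\infty)$, with bound $C\|r^{-1}\nabla u\|_2\|u_t\|_2$. By
Lemma~\ref{lem:sob}(b), it depends continuously on
$(u-\n,u_t)\in H^2\times L^2$. Let $\beta(t)=\int_0^t\alpha(\infty,t')\,dt'$.

For $\mu=\pm m$ and $w\in H^2_m$, define a function on $\R^2$ by
\[
 Q_\mu[w]=e^{i\beta(t)+i(1-\mu)\chi}\,
 \Bigl(w_r+\frac{i\mu}r\,\n\times w\Bigr)(r,0)\cdot\e(r,t).
\]
This is linear in $w$. The vector in parentheses is $(\p_1\mp i\p_2)w$ on
the ray $\chi=0$, and $|\e_r|\le|\nabla u|$. So \eqref{eq:grad} and
Lemma~\ref{lem:sob}(b) give
\begin{equation}\label{eq:Qw}
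 |Q_\mu[w]|\le\sqrt2\,|\nabla w|,\qquad
 \|Q_\mu[w]\|_{H^1}\le C(1+\|\nabla u\|_2)\|w\|_{H^2}.
\end{equation}
The derivative fields of the solution are
\[
 Q_\mu=Q_\mu[u-\n]=e^{i\beta+i(1-\mu)\chi}q,\qquad q=\psi+\frac\mu r\zeta .
\]
By \eqref{eq:grad} and the parallelogram law,
\begin{equation}\label{eq:QQ}
 |Q_m|^2+|Q_{-m}|^2=2|\nabla u|^2 .
\end{equation}

\begin{lemma}[Equation for the derivative fields]\label{lem:frame}
If $\|u(t)-\n\|_{H^1}\le B$ for all $t$, then
$(i\p_t+\Delta)Q_\mu=\mathcal V_\mu Q_\mu+\mathcal R_\mu$ in the sense of
Duhamel's formula, where at each time
\[
 \|\mathcal V_\mu\|_2\le C\|\nabla u\|_4^2,\qquad\|\mathcal R_\mu\|_2\le C_B .
\]
\end{lemma}

\begin{proof}
We first show, without using the equation, that
\begin{equation}\label{eq:compat}
 q_t+i\alpha q=\Bigl(\p_r-\frac{\mu v_3}r\Bigr)p
\end{equation}
in distributions on $r>0$. Suppose for the moment that $u-\n\in C^1_tH^2$.
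Then $\e$ is $C^1$ in $t$, and $\e_t=-pv-i\alpha'\e$ for a real function
$\alpha'$ vanishing at $r=0$. Taking the product of $\e_{tr}=\e_{rt}$ with
$\bar\e$ gives
\[
 \alpha'_r=\operatorname{Im}(\psi\bar p)=v_r\cdot(v\times v_t),
\]
so $\alpha'=\alpha$. Hence $\psi_t+i\alpha\psi=p_r$ and
$\zeta_t+i\alpha\zeta=-v_3p$, which give \eqref{eq:compat}.

In general, mollify $u$ in time and divide by the length. The resulting
paths lie in $\X$, are smooth in time, and converge to $u$ in
$C_tH^2\cap C^1_tL^2$ on compact subintervals. The corresponding
$\e,q,\alpha$ converge locally uniformly on $r>0$, and $p$ converges in
$C_tL^2$. So \eqref{eq:compat} passes to the limit.

We now use the equation. On the ray,
$\Delta u=v_{rr}+r^{-1}v_r+m^2r^{-2}(v_3\n-v)$. Using $\zeta_r=-v_3\psi$ and
$\mu^2=m^2$, we obtain from \eqref{eq:LL} that
\begin{equation}\label{eq:p}
 -ip=\psi_r+\frac\psi r+\frac{m^2v_3}{r^2}\zeta-\Gamma\zeta
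 =\Bigl(\p_r+\frac{1+\mu v_3}r\Bigr)q-\Gamma\zeta .
\end{equation}
Put $\sigma=|v_r|^2-m^2r^{-2}(1-v_3^2)$. Then $|\sigma|\le|\nabla u|^2$ and
\[
 \alpha_r=-v_r\cdot(\Delta u-\Gamma\n)
 =-\frac12\sigma_r-\frac\sigma r+\Gamma\,\p_rv_3 .
\]
Since $\sigma$ vanishes at infinity,
\begin{equation}\label{eq:alpha}
 \alpha-\alpha(\infty,t)=-\frac\sigma2+\A^*\sigma
   -\int_r^\infty\Gamma\,\p_sv_3\,ds .
\end{equation}
Insert \eqref{eq:p} into \eqref{eq:compat} and use
$(\p_r-\mu v_3/r)\zeta=-v_3q$. This gives
\[
 iq_t+q_{rr}+\frac{q_r}r-\frac{(1+\mu v_3)^2}{r^2}q+\frac{\mu\,\p_rv_3}rq
 =(\alpha-\Gamma v_3)q+\Gamma_r\zeta .
\]
We have $(1+\mu v_3)^2-(1-\mu)^2=\mu(2-\mu+\mu v_3)(1+v_3)$. Also
$(1+v_3)/r^2=\A(r^{-1}\p_rv_3)$, because $v_3(0)=-1$. With \eqref{eq:alpha}
we obtain the asserted equation on $r>0$, where
\begin{align*}
 \mathcal V_\mu&=\mu(2-\mu+\mu v_3)\,\A\Bigl(\frac{\p_rv_3}r\Bigr)
   -\mu\frac{\p_rv_3}r-\frac\sigma2+\A^*\sigma,\\
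 \mathcal R_\mu&=e^{i\beta+i(1-\mu)\chi}\,\Gamma_r\zeta
   -\Bigl(\Gamma v_3+\int_r^\infty\Gamma\,\p_sv_3\,ds\Bigr)Q_\mu .
\end{align*}

By Lemma~\ref{lem:sob}(c), $r^{-1}|\p_rv_3|\le|\nabla u|^2$. The bound on
$\mathcal V_\mu$ follows because $\A$ and $\A^*$ are bounded on $L^2$. The
bound on $\mathcal R_\mu$ follows from Lemma~\ref{lem:gauge}(c),
\eqref{eq:Qw}, and $\int_0^\infty|\p_sv_3|\,ds\le\|\nabla u\|_2^2$.

Finally, on compact time intervals $Q_\mu$ is bounded in $H^1\cap L^\infty$
by \eqref{eq:Qw}, so the right side of the equation is bounded in $L^2$.
Since $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$, the equation
holds in $H^{-1}(\R^2)$. Duhamel's formula follows.
\end{proof}

\subsection{A uniform lifespan}
We use the classical $L^4$ Strichartz estimate together with its
spherically averaged endpoint, due to Tao.

\begin{thm}[{\cite[Section~1]{Tao}}]\label{thm:Tao}
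Let $Q$ be the Duhamel solution of $(i\p_t+\Delta)Q=F_1+F_2$ on
$[0,T]\times\R^2$. Then, with an absolute constant $C$,
\[
 \|Q\|_{L^4_{t,x}}+\|Q\|_{L^2_tL^\infty_rL^2_\chi}
 \le C\bigl(\|Q(0)\|_2+\|F_1\|_{L^{4/3}_{t,x}}+\|F_2\|_{L^1_tL^2_x}\bigr).
\]
\end{thm}

When $|Q|$ is radial, the second norm is a constant multiple of
$\|Q\|_{L^2_tL^\infty_x}$.

\begin{prop}[Lifespan near a bounded set of $H^2$]\label{prop:cont}
There is $\rho_0\in(0,1]$, depending only on $m$, with the following
property. For each $B$ there is $\tau>0$ such that, whenever
$u_0,u_*\in\X$ satisfy
\[
 \|u_*-\n\|_{H^2}\le B,\qquad\|u_0-u_*\|_{H^1}\le\rho_0,
\]
the solution with data $u_0$ has $T^\pm>\tau$ and
$\int_{-\tau}^\tau\|\nabla u\|_\infty^2\,dt\le C_B$.
\end{prop}

\begin{proof}
By time reversal it suffices to treat $t\ge0$. Lemma~\ref{lem:cons} gives
$\|u(t)-\n\|_{H^1}\le C_B$. For $T<\min\{1,T^+\}$ put
$X(T)=\|\nabla u\|_{L^4([0,T]\times\R^2)}$. This is a continuous function
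with $X(0)=0$. By Lemma~\ref{lem:frame} and H\"older's inequality, on
$[0,T]$ we have
\begin{equation}\label{eq:source}
 \|\mathcal V_\mu Q_\mu\|_{L^{4/3}_{t,x}}\le CX(T)^3,\qquad
 \|\mathcal R_\mu\|_{L^1_tL^2_x}\le C_BT .
\end{equation}
Let $Q_\mu^*=Q_\mu[u_*-\n]$, formed with the frame of $u$ at $t=0$. By
linearity and \eqref{eq:Qw},
\[
 \|Q_\mu(0)-Q_\mu^*\|_2\le\sqrt2\,\rho_0,\qquad\|Q_\mu^*\|_{H^1}\le C_B .
\]
Sobolev's inequality gives
$\|e^{it\Delta}Q_\mu^*\|_{L^4([0,T]\times\R^2)}\le C_BT^{1/4}$. Apply
Theorem~\ref{thm:Tao} to $Q_\mu-e^{it\Delta}Q_\mu^*$ for both signs of
$\mu$. By \eqref{eq:QQ} and \eqref{eq:source},
\[
 X(T)\le C_0\rho_0+C_0X(T)^3+C_BT^{1/4},
\]
where $C_0\ge1$ depends only on $m$.

Choose $\kappa>0$ with $C_0\kappa^2=1/4$, put $\rho_0=\kappa/(4C_0)$, and
choose $\tau<1$ with $C_B\tau^{1/4}\le\kappa/4$. For $T<\min\{\tau,T^+\}$,
the bound $X(T)\le\kappa$ implies $X(T)\le3\kappa/4$. By continuity,
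$X(T)\le\kappa$ for all such $T$.

Now apply Theorem~\ref{thm:Tao} to $Q_\mu$ itself, whose modulus is radial.
By \eqref{eq:QQ} and \eqref{eq:source},
\[
 \int_0^{\min\{\tau,T^+\}}\|\nabla u\|_\infty^2\,dt\le C_B .
\]
The criterion \eqref{eq:criterion} therefore excludes $T^+\le\tau$.
\end{proof}

\subsection{Completion of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ from Proposition~\ref{prop:stab}, with $\eps$ replaced by
$\min\{\eps/2,\rho_0\}$. At each time $t_0\in(-T^-,T^+)$, the map $u(t_0)$
lies within $\rho_0$ in $H^1$ of some $R_\gamma\tu$. All these rotated maps
have the same norm $B=\|\tu-\n\|_{H^2}$. Proposition~\ref{prop:cont} shows
that the solution exists on $[t_0-\tau,t_0+\tau]$, with $\tau$ independent
of $t_0$. Hence $T^\pm=\infty$, and
\[
 \sup_{t\in\R}d_{H^1}(u(t),\cO)\le\eps/2<\eps .
\]
Summing the bounds of Proposition~\ref{prop:cont} over consecutive intervals
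gives $\int_{-T}^T\|\nabla u\|_\infty^2\,dt\le C_B(1+T/\tau)$. The $H^2$
estimate now follows from \eqref{eq:H2} and time reversal.
\end{proof}

\end{document}
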